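# Optimal Dynamic Mechanisms Become Efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller with commitment faces buyers whose private types follow Markov processes. Do the distortions of the profit-maximizing mechanism disappear over time? This was known when the first-order approach is valid, and when the players are sufficiently patient. We prove it with neither assumption. With finitely many types and full-support transitions, every optimal mechanism becomes exactly efficient in finite time. This holds for any number of buyers, arbitrary valuations and allocation-dependent transitions, at a rate independent of payoffs and discounting. With one buyer and a continuum of types following a smooth, strictly monotone process, distortions vanish exponentially fast for every discount factor. A four-type example shows that ergodicity alone is not enough.

## 1. Introduction

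Kakade, Lobel and Nazerzadeh [10] ask in which environments optimal dynamic mechanisms can be understood. In their separable bandit model, the optimal mechanism runs the efficient Gittins policy on distorted values. The distortion is fixed by each buyer's permanent initial type, and later private information costs the seller nothing.

This suggests a general principle: distortions serve only to screen initial information, so they should vanish when the type process forgets that information. The best previous results that I know are the following.

- When the first-order approach is valid, distortions are governed by the impulse response of the current type to the initial type. See Baron and Besanko [2], Besanko [6], and Pavan, Segal and Toikka [13].
- With one buyer and two types, Battaglini [3] showed that the contract becomes efficient at the first high report.
- Battaglini and Lamba [4] showed that, with richer type spaces, the first-order approach generically fails when interaction is frequent and types are persistent.
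- Garrett, Pavan and Toikka [8] dispensed with the first-order approach. For one agent with a stationary Markov type, they proved convergence to efficiency *provided the players are sufficiently patient*.

We prove the principle for every discount factor, whichever incentive constraints bind.

## 2. Results

Dates are $t=0,1,\dots$, and the common discount factor is any $\delta\in(0,1)$. Utilities are quasilinear and payments are bounded. The seller commits to a possibly random mechanism. She maximizes expected discounted profit subject to Bayesian incentive compatibility and to nonnegative expected utility for every initial type.

### Finitely many types

There are $n$ buyers. At each date the seller chooses $a=(a_1,\dots,a_n)$ from a finite set $A$, at cost $c(a)$. Buyer $i$ has a private type $s$ in a finite set $S_i$. He observes $a_i$, receives value $v_i(s,a_i)$, and moves to type $s'$ with probability $P_i(s'\mid s,a_i)$. Initial types have full-support laws $\mu_i$. All draws are independent across buyers. As in [10], reports go only to the seller.

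**Theorem 1.** *Suppose that $P_i(s'\mid s,a_i)\ge p>0$ always. An optimal mechanism exists. Every optimal mechanism follows a first-best policy forever from some random date $\tau$, where*
$$\Pr(\tau>t)\le n(1-p)^t .$$
*For $n=1$ the bound also holds for every optimal mechanism with an arbitrary decision set, provided a first-best policy with finite value exists.*

From $\tau$ onward the seller therefore allocates as the dynamic pivot mechanism [5] does. The expected number of inefficient periods is at most $1+(1+\ln n)/p$. No ordering of types, single crossing, separability or hazard-rate condition is assumed.

In a *bandit auction*, one costless item is offered each period. A buyer who is not served gets value zero and keeps his type.

**Corollary 2.** *In a bandit auction, suppose that a served buyer's transition probabilities are all at least $p>0$. For every optimal mechanism there are history-dependent sets of buyers $G_0\subseteq G_1\subseteq\cdots$ such that, almost surely:*

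1. *each buyer outside $\bigcup_tG_t$ is served finitely often;*
2. *expected continuation surplus at date $t$ differs by $o(1)$ from that of the Gittins policy run on the true values of $G_t$.*

Full support cannot be replaced by fast mixing.

**Proposition 3.** *There is a four-state chain whose two-step transitions are exactly uniform and which has the following property. For every $\delta$ there are one-buyer payoffs under which every optimal mechanism is inefficient with probability $1/4$ at every date $t\ge1$.*

### A continuum of types

One buyer has type $\theta_t\in[0,1]$ and values quantity $q$ at $\theta_tq$. Quantities lie in a compact interval $Q$. The cost $c$ is $C^2$, with $c''>0$, $c'(\min Q)<0$ and $c'(\max Q)>1$. The efficient quantity $e(\theta)=(c')^{-1}(\theta)$ is thus interior.

The initial type has a positive density. The transition density $f(x\mid\theta)$ is positive and $C^2$ on $[0,1]^2$. We assume strict stochastic monotonicity: for some $j_0>0$,
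$$J(\theta,x):=\partial_\theta\int_x^1 f(z\mid\theta)\,dz\ \ge\ j_0\,x(1-x).$$
This holds whenever $\partial_\theta\partial_x\log f>0$. For example, it holds for truncated Gaussian autoregressions with any positive persistence.

**Theorem 4.** *For every $\delta\in(0,1)$ an optimal mechanism exists, and every optimal mechanism satisfies*
$$\mathbb E\,(q_t-e(\theta_t))^2\le C\zeta^t$$
*for some $C<\infty$ and $\zeta<1$. In particular, $q_t-e(\theta_t)\to0$ almost surely.*

Under these regularity conditions, Theorem 4 removes the patience requirement of [8] and gives an exponential rate. Neither theorem covers permanent types, for which distortions can persist [10].

## 3. Proofs for finitely many types

### 3.1 One buyer

The idea is a dynamic form of the familiar static fact that some type is undistorted (compare [9]).

Fix a date $t\ge1$. At each history, let $W(s)$ be the continuation utility of type $s$, and let $V(s)$ be the first-best surplus. Choose $s^*$ to minimize $W-V$. Replace the contract that follows the report $s^*$ by a sale of the firm: the buyer pays $V(s^*)-W(s^*)$, makes all decisions from then on, and reimburses their cost.

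From this contract type $s$ obtains at most
$$V(s)-V(s^*)+W(s^*)\le W(s),$$
and $s^*$ obtains exactly $W(s^*)$. Hence $W$ is unchanged, as are all earlier constraints. Profit rises by the gain in surplus.

An optimal mechanism must therefore already be efficient forever after the report $s^*$, almost surely. That report has conditional probability at least $p$, which proves the bound for $n=1$.

With several buyers, the firm cannot be sold to each of them. We instead carry out the argument on the Lagrange multipliers, read as flows as in [7].

### 3.2 The linear program

By the revelation principle [12], we use direct mechanisms in which a buyer learns only his own allocations and his payments depend only on his own history. We may require truth-telling at all of his histories. Indeed, a buyer who has lied faces the same problem as a truthful buyer with the same record and current type. After a report of probability zero, the mechanism can play optimally on his behalf.

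A history of length $t$ is a list $h=(r_0,a_0,\dots,r_{t-1},a_{t-1})$ of report profiles and decisions. Write $h_i$ for buyer $i$'s component. An allocation rule is an array $x\ge0$ with
$$x(\varnothing)=1,\qquad \sum_a x(hra)=x(h).$$
Let $\pi_i(h_i)$ be the product of the initial and transition probabilities of $i$'s reports, and put $\pi_{-i}(h)=\prod_{j\ne i}\pi_j(h_j)$. Under truth-telling, $h$ has probability $x(h)\prod_i\pi_i(h_i)$.

For a history $H$ of buyer $i$, define
$$y_i(H)=\sum_{h:\,h_i=H}x(h)\pi_{-i}(h).$$
This is the probability that he receives the allocations in $H$ if he makes the reports in $H$. For every report $r$ we have $\sum_{a_i}y_i(Hra_i)=y_i(H)$.

Let $W_i(H,s)$ be the continuation utility of type $s$, multiplied by $\delta^{|H|}y_i(H)$. Put
$$\Phi_i(H,r;s)=\sum_{a_i}\Big[\delta^{|H|}y_i(Hra_i)v_i(s,a_i)+\sum_{s'}P_i(s'\mid s,a_i)W_i(Hra_i,s')\Big].$$
After eliminating payments, incentive compatibility reads
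$$\sigma_i(H;s\to r):=W_i(H,s)-W_i(H,r)-\Phi_i(H,r;s)+\Phi_i(H,r;r)\ge0. \tag{1}$$
Profit is expected surplus minus $\sum_{i,s}\mu_i(s)W_i(\varnothing,s)$.

Write osc for maximum minus minimum, and put $\bar v=\max_i\operatorname{osc}v_i$. By (1),
$$\operatorname{osc}W_i(H,\cdot)\le\bar v\,\delta^{|H|}y_i(H)+\max_r\sum_{a_i}\operatorname{osc}W_i(Hra_i,\cdot).$$
Adding a constant to $W_i(H,\cdot)$ does not affect (1). Iterating the last inequality, we may therefore normalize so that
$$0\le W_i(H,s)\le K\delta^{|H|}y_i(H),\qquad K=\bar v/(1-\delta). \tag{2}$$
Conversely, (1), (2) and the one-shot deviation principle give a truthful mechanism with bounded payments. Its continuation utilities are nonnegative, so letting buyers quit at any date changes nothing.

Let $(\mathrm P_N)$ be the following finite linear program.

- The objective is profit, counting surplus only at dates before $N$.
- Constraint (1) is imposed for $|H|<N$.
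- The domain $D$ requires that $x$ be an allocation rule, that $W_i(\varnothing,\cdot)\ge0$, and that (2) hold for $|H|=N$.

Call its value $R_N$. Optimal solutions can be normalized to satisfy (2) at every length. Hence a subsequence converges coordinatewise to a feasible mechanism with profit $\limsup R_N$. Conversely, truncating any normalized mechanism gives a feasible point of $(\mathrm P_N)$ and changes profit by $O(\delta^N)$. So an optimal mechanism exists, and $R_N$ converges to its profit $R$.

Let $\mathcal L_\lambda$ be the objective of $(\mathrm P_N)$ plus $\sum\lambda\sigma$. Linear programming duality gives
$$R_N=\min_{\lambda\ge0}\max_D\mathcal L_\lambda .$$

### 3.3 Exit reports

The *block* $(i,H,r)$ consists of buyer $i$'s multipliers on the constraints $(H;s\to r)$, for $s\ne r$, together with all his multipliers at histories extending $Hr$.

**Lemma 5.** *There is an optimal $\lambda$ such that, for every $i$ and every $H$ with $|H|<N$, some block $(i,H,r)$ is identically zero.*

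*Proof.* Choose an optimal $\lambda$ whose entries have the smallest sum. Fix $i$ and $H$, and write $\lambda(s\to r)$ for the multipliers at $H$. Let $\alpha$ be a stationary distribution of the continuous-time chain on $S_i$ that jumps from $r$ to $s$ at rate $\lambda(s\to r)$. Then for every vector $w$,
$$\sum_r\alpha_r\sum_s\lambda(s\to r)\,(w(s)-w(r))=0. \tag{3}$$
Obtain $\lambda'$ by multiplying each block $(i,H,r)$ by $1-\alpha_r$. We show that $\lambda'$ is optimal. Minimality then forces every block with $\alpha_r>0$ to vanish.

*Decomposition.* Let $\Lambda_r$ be the sum of the terms $\lambda\sigma$ in block $r$. Call the histories whose $i$-component extends $Hr$ *branch $r$*.

Maximize $\mathcal L_\lambda$ over $W_j$ for all $j\ne i$. Since the maximum is finite, the unrestricted variables have coefficient zero and the initial variables contribute zero. The terminal variables contribute a linear function of the $y_j$. The result therefore has the form
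$$F_0+\sum_r\big(F_r(x)+\Lambda_r(x,W_i)\big), \tag{4}$$
where $F_0$ involves no variable on a branch, and
$$F_r(x)=\sum_{h\text{ on branch }r}x(h)\pi_i(h_i)\big[\delta^{|h|-1}\pi_{-i}(h)v_i(h)+u(h)\big].$$
Here $v_i(h)$ is $i$'s value at his last report and allocation. The function $u$ collects the cost and the other buyers' values and multiplier terms. It **does not depend on $i$'s reports**, because the other buyers' histories do not contain them. For $\lambda'$ we get the same expression (4), with $(1-\alpha_r)\Lambda_r$ in place of $\Lambda_r$.

*A truthful maximizer.* We now use the team mechanism of [1] for the objective $F_r$. Put $V=0$ at length $N$, and define recursively
$$V(h,s)=\sum_{r_{-i}}\max_a\Big\{\delta^{|h|}\pi_{-i}(hra)v_i(s,a_i)+u(hra)+\sum_{s'}P_i(s'\mid s,a_i)V(hra,s')\Big\}.$$
This is independent of $i$'s reports.

Fix $(x,W)\in D$. Let $x^*$ agree with $x$ off the branches. On the branches, let it choose a maximizer above, taking $s$ to be $i$'s current report. Backward induction gives $F_r(x^*)\ge F_r(x)$ for every $r$.

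For $H'$ equal to or extending $H$, put
$$W_i^*(H',s)=\sum_{h:\,h_i=H'}x^*(h)V(h,s).$$
By the definition of $V$, for every report $r_i$,
$$W_i^*(H',s)-\Phi_i^*(H',r_i;s)\ \ge\sum_{h:\,h_i=H'}\ \sum_{r_{-i},\,a}x^*(hra)u(hra),$$
with equality at $s=r_i$. So $(x^*,W_i^*)$ satisfies (1) at each such $H'$. In particular, $\Lambda_r(x^*,W_i^*)\ge0$.

*Comparison.* On branch $r$, replace $(x,W_i)$ by
$$(1-\alpha_r)(x,W_i)+\alpha_r(x^*,W_i^*).$$
Leave the rest of $(x,W_i)$ unchanged, including $W_i(H,\cdot)$. The restrictions that $D$ places on $(x,W_i)$ still hold.

Evaluate (4) for $\lambda$ at the new point, and subtract (4) for $\lambda'$ at the old point. By (3), applied to both $W_i(H,\cdot)$ and $W_i^*(H,\cdot)$, the difference is
$$\sum_r\alpha_r\big[F_r(x^*)-F_r(x)+\Lambda_r(x^*,W_i^*)\big]\ge0 .$$
Hence $\max_D\mathcal L_{\lambda'}\le\max_D\mathcal L_\lambda$, so $\lambda'$ is optimal. ∎

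For each $N$, take such a $\lambda$ and select one zero block at each $(i,H)$. By a diagonal argument, pass to a subsequence of horizons along which every selection is eventually constant. Call the limiting report the *exit report* at $(i,H)$. A buyer *exits* when he first makes an exit report. This construction does not use full support.

**Lemma 6.** *Let $(x,W)$ be an optimal mechanism, and fix a date $t$. Suppose that $x'$ induces the same $y_i$ as $x$ for every $i$, except at histories in which $i$ has exited by date $t$. Then $x'$ has no greater expected surplus than $x$.*

*Proof.* For large $N$ in the subsequence, the changed values of $y_i$ occur only in constraints with zero multiplier. The same is true of the terminal variables $W_i$ at those histories. Setting these terminal variables to zero gives a point $(x',W')\in D$.

The surplus gain before date $N$ then equals $\mathcal L_\lambda(x',W')-\mathcal L_\lambda(x,W)$. This is at most $R_N-R+O(\delta^N)$, which tends to zero. ∎

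**Proof of Theorem 1.** Let $\tau$ be the first date by which all buyers have exited. At each date $t\ge1$, a truthful buyer makes his exit report with conditional probability at least $p$. Thus $\Pr(\tau>t)\le n(1-p)^t$.

Suppose the continuation after some positive-probability history with all buyers exited were not first-best. Replacing it by a first-best policy would contradict Lemma 6. ∎

**Proof of Corollary 2.** Let $G_t$ be the set of buyers who have exited by date $t$. Each service is followed by an exit report with probability at least $p$, which gives the first claim.

Let $E_t$ be the event that someone outside $G_t$ is served at a date $\ge t$. These events decrease to a null event. Their conditional probabilities $\varepsilon_t$, given the history through the date-$t$ reports, form a nonnegative supermartingale whose mean tends to zero. So $\varepsilon_t\to0$ almost surely.

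Let $B_t$ be the Gittins value of $G_t$, with idling allowed. Continuation surplus is at most $B_t+O(\varepsilon_t)$.

For the lower bound, change the mechanism after the current history as follows. Run it on independently simulated future types for $G_t$, and serve an outsider whenever the simulation does. In all other periods, run the Gittins policy on the true types of $G_t$. The outsiders' $y_j$ are unchanged, and the new continuation surplus is at least $B_t-O(\varepsilon_t)$. Lemma 6 completes the proof. ∎

### 3.4 Proof of Proposition 3

Types are $(b,z)\in\{0,1\}\times\{-1,1\}$, initially uniform. The next $b$ is a fresh fair bit, and the next $z$ is $(-1)^bz$. Two-step transitions are uniform.

The seller chooses a variety $\hat b\in\{0,1\}$ and a quantity $q\in\{m,m+1\}$ at no cost, where $m\ge(1-\delta)^{-2}$. The buyer's value is
$$(2+z)q-M\,\mathbf 1\{\hat b\ne b\}.$$
Efficiency requires $\hat b=b$ and $q=m+1$.

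Put $\chi_t=(-1)^{b_0+\dots+b_{t-1}}$, so that $z_t=\chi_tz_0$, and condition on $b_0$. A buyer with $z_0=1$ can imitate one with $z_0=-1$ by always reversing the sign of $z$. His rent is therefore at least
$$2\sum_t\delta^t\,\mathbb E[\chi_tq_t^-],$$
where $q^-$ is the quantity process assigned to $z_0=-1$.

Subtracting this rent from surplus gives an upper bound on profit. In that bound, $q_t^-$ has a coefficient proportional to $2-3\chi_t$. The bound is uniquely maximized by supplying the correct variety, with $q_t=m$ exactly when $z_0=-1$ and $\chi_t=1$. This event has probability $1/4$ at every $t\ge1$.

It remains to attain the bound. Use this rule, and ignore reports of $z$ after date 0. Charge initial fees that leave rent zero to $z_0=-1$ and the displayed rent to $z_0=1$.

- The displayed rent is at least $2[m(1-\delta)-1/(1-\delta)]\ge0$.
- A buyer with $z_0=-1$ who reports $z_0=1$ gets $-2\sum_t\delta^t\Pr(\chi_t=1\mid b_0)<0$.
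- A lie about $b$ costs $M$ and gains an amount bounded independently of $M$.

For large $M$, the mechanism is therefore feasible and attains the bound. ∎

## 4. Proof of Theorem 4

We construct a nonnegative process $g_t$ that measures the shadow price of the seller's past promises. We then show that it falls when large, has a chance of becoming small when moderate, and keeps falling when small.

Notation is local to this section. Until the final step, $C$ denotes constants that depend only on $\delta,Q,c,f$.

### 4.1 Preliminaries

Write $d=q-e(\theta)$. The surplus lost in one period is
$$\ell(\theta,q)=\theta e(\theta)-c(e(\theta))-\theta q+c(q),$$
and $d^2/C\le\ell\le Cd^2$.

Let $V$ be the first-best surplus, and let $w_t$ be the buyer's continuation utility minus $V(\theta_t)$. Put $P\varphi(s)=\int\varphi(x)f(x\mid s)\,dx$. For a history $h_t=(\theta_0,\dots,\theta_t)$, define the function
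$$U_t=\delta P[w_{t+1}(h_t,\cdot)].$$
Suppressing the past, the constraint that type $s$ not report $r$ is
$$\sigma(s\to r):=w(s)-w(r)+\int_r^s(e(z)-q)\,dz-U(s)+U(r)\ge0, \tag{5}$$
where $q$ and $U$ are those that follow the report $r$.

A mechanism is thus a uniformly bounded Borel family $(q_t,w_t)$, with $w_t$ continuous in the current type. It satisfies (5) for almost every history and report and for every $s$, and it satisfies $w_0+V\ge0$. Its profit is
$$-\mathbb Ew_0-\sum_t\delta^t\mathbb E\ell_t.$$
The constraints are affine and $\ell$ is strictly convex in $q$. Averaging over the seller's randomness shows that optimal quantities are deterministic functions of the reports.

A *plan* is such a family that starts next period and has no participation constraint. Additive constants in its $w$ are irrelevant. A plan determines $U(s)$ and an expected discounted future loss $L(s)$, where $s$ is the current type. The *efficient plan* has $d=w=U=L=0$.

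Put $\|U\|=\sup|U'|+\sup|U''|$, and choose $\rho\in(0,1)$ with $f\ge1-\rho$. Then
$$\operatorname{osc}P\varphi\le\rho\operatorname{osc}\varphi,\qquad \|P\varphi\|\le C\inf_{b\in\mathbb R}\int|\varphi-b|. \tag{6}$$
By (5), $\operatorname{osc}w_t\le C+\delta\operatorname*{ess\,sup}\operatorname{osc}w_{t+1}$. Hence $\operatorname{osc}w\le C$ and $\|U\|\le C$, and $w$ is $C$-Lipschitz.

The first-order condition in (5) and integration by parts give
$$w_t'=d_t+U_t'(\theta_t)\ \text{ a.e.},\qquad U_t'(s)=\delta\int J(s,x)\,w_{t+1}'(x)\,dx. \tag{7}$$
Counting dates from the current one, define the impulse response
$$I_k=\prod_{j=1}^k\frac{J(\theta_{j-1},\theta_j)}{f(\theta_j\mid\theta_{j-1})}.$$
It is continuous in the path, and (6) gives
$$0\le I_k\le C^k,\qquad \mathbb E_\theta I_k=(P^k\mathrm{id})'(\theta)\le C\rho^k. \tag{8}$$

**Existence.** By strong convexity, the quantities in a maximizing sequence are Cauchy in $L^2$ at each date. Pass to a subsequence along which they converge almost everywhere and $w_0(0)$ converges. Normalize $w_t(h,0)=0$ for $t\ge1$.

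Iterating (7) gives $U'(s)=\sum_{k\ge1}\delta^k\mathbb E_s[I_kd_k]$. By (8) and dominated convergence, $w_t(h,\cdot)$ converges uniformly for almost every $h$. The limit is feasible and optimal.

### 4.2 The value of promising a slope

A *contract* is a current distortion $d$ together with a plan. By (7), it gives $w$ the slope $d+U'(\theta)$. If slope has price $y\in\mathbb R$, the best values of the two parts are
$$\gamma(\theta,y)=\max_{q\in Q}\{y(q-e(\theta))-\ell(\theta,q)\},\qquad \Gamma^+(\theta,y)=\sup_{\text{plans}}\{yU'(\theta)-L(\theta)\}.$$
Put $\Gamma=\gamma+\Gamma^+$ and $\bar\Gamma(y)=\sup_\theta\Gamma(\theta,y)$.

These functions are nonnegative and convex in $y$, and they vanish at $y=0$. We have $\Gamma\le C|y|$ and $\gamma\le Cy^2$. Also $\gamma\ge y^2/C$ for $|y|\le Y:=1+\max|c'|$. Moreover,
$$\Gamma(\theta,by)\le b\,\Gamma(\theta,y)\quad(0\le b\le1),\qquad \Gamma(\theta,by)\le Cb^2\,\Gamma(\theta,y)\quad(b\ge1). \tag{9}$$
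The first bound is convexity. For the second, mix a contract with the efficient one, giving it weight $\alpha=1/(Cb)$. Slopes are multiplied by $\alpha$ and losses by at most $C\alpha^2$.

The pairs $(U',L)$ lie in the separable space $C[0,1]^2$. Near-optimal plans can therefore be chosen from a fixed countable list, measurably in $(\theta,y)$.

By (7), every plan satisfies
$$yU'(\theta)-L(\theta)=\sum_{k=1}^T\delta^k\mathbb E_\theta[yI_kd_k-\ell_k]+\delta^T\mathbb E_\theta[yI_TU_T'(\theta_T)-L_T]. \tag{10}$$
Consequently,
$$\Gamma^+(\theta,y)\le Z_T(\theta,y):=\sum_{k=1}^{T-1}\delta^k\mathbb E_\theta\gamma(\theta_k,yI_k)+\delta^T\mathbb E_\theta\Gamma(\theta_T,yI_T). \tag{11}$$
By (8), $\bar\Gamma(y)\le C_Ty^2+C\rho^T|y|$ for every $T$. Thus
$$a(y):=\bar\Gamma(y)/|y|\longrightarrow0\quad\text{as }y\to0. \tag{12}$$

**Lemma 7.** *Let $w$ be the utility function at the first date of a plan. For all $\theta$ and $y$,*
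$$\int(yw')^+\le\bar\Gamma(y)+CL(\theta). \tag{13}$$
*If $yU'(\theta)\ge L(\theta)$, then $|y|\,\|U\|+\sup L\le C\bar\Gamma(y)$.*

*Proof.* By (7) and the definition of $\Gamma$, we have $yw'\le\bar\Gamma(y)+\ell_1+L_1$ almost everywhere. Integrating and using the lower bound on $f$ gives (13).

Now suppose $yU'(\theta)\ge L(\theta)$. Then
$$L(\theta)\le2yU'(\theta)-L(\theta)\le\bar\Gamma(2y)\le C\bar\Gamma(y),$$
and $\sup L\le CL(\theta)$. Since $\int J(\theta,\cdot)\,yw'\ge0$, inequality (13) gives
$$\int J(\theta,\cdot)|yw'|\le2\int J(\theta,\cdot)(yw')^+\le C\bar\Gamma(y).$$
Finally, $|J(s,x)|+|\partial_sJ(s,x)|\le Cx(1-x)\le CJ(\theta,x)$ for all $s$. The bound on $\|U\|$ follows from (7). ∎

Lemma 7 yields a continuity estimate. Fix $b_0$, and let $|y|$ be small. For $0\le b\le b_0$, choose a near-optimal contract at $(\theta,by)$ whose two parts each have nonnegative value. Use the efficient contract if $b=0$. By Lemma 7 and (9),
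$$|d|\le C_{b_0}|y|,\qquad |y|\,\|U\|+\sup L\le C_{b_0}\bar\Gamma(y). \tag{14}$$
Evaluate the same contract at $(\tilde\theta,\tilde by)$, with $0\le\tilde b\le b_0$. The function $c''$ is uniformly continuous, and $L$ is Lipschitz with constant $C\sup L$. So the value changes by at most
$$\omega\big(|\theta-\tilde\theta|+|b-\tilde b|\big)\,\bar\Gamma(y), \tag{15}$$
where $\omega(0+)=0$ and $\omega$ is independent of $y$. The same bound then applies to changes in $\gamma(\theta,by)$ and $\Gamma(\theta,by)$.

Fix $k_0>0$ smaller than both $\frac14\min e'$ and the distance from $e([0,1])$ to the endpoints of $Q$. Say that a plan *releases* the buyer at a history ending in report $r$ if:

- it supplies $e(r)$ and continues with the efficient plan; and
- $\sigma(s\to r)\ge k_0(s-r)^2$ for all $s$.

By (5), the second condition follows from the first whenever $r$ minimizes $w$.

**Lemma 8.** *Fix $T\ge1$ and $\kappa,\varepsilon>0$. For all sufficiently small $|y|$ and all $\theta$, there is a plan, measurable in $(\theta,y)$, that releases the buyer at its $T$-th date on $\{I_T\le\kappa\}$ and satisfies*
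$$\|U\|\le\varepsilon,\qquad yU'(\theta)-L(\theta)\ge Z_T(\theta,y)-(2\kappa\delta^T+\varepsilon)\bar\Gamma(y).$$

*Proof.* For $y=0$, take the efficient plan. Otherwise, for each $k\le T$, put a grid of mesh $\xi$ on the cube of paths $(\theta,\theta_1,\dots,\theta_k)$. At each grid point make the following choice.

- If $k<T$, choose the distortion that attains $\gamma(\theta_k,yI_k)$.
- If $k=T$ and $I_T>2\kappa$, choose a contract as in (14) whose value is within $\xi\bar\Gamma(y)$ of $\Gamma(\theta_T,yI_T)$.
- If $k=T$ and $I_T\le2\kappa$, choose the efficient contract. By (9), this loses at most $2\kappa\bar\Gamma(y)$.

Interpolate these choices multilinearly. This takes convex combinations, so the plans used after date $T$ are feasible. Define $w_T,\dots,w_1$ backward by integrating (7) from $0$.

Take $\xi$ small, independently of $y$. Then only efficient contracts are used on $\{I_T\le\kappa\}$. The value bound follows from (10), (15) and convexity of the loss.

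It remains to check incentives at dates $k\le T$. With $\xi$ fixed, (14) shows that each $d_k$ and its Lipschitz constant in the history are $O(a(y))$. The same holds for $U_T$, measured in $\|\cdot\|$. By (6) and backward induction, it holds for every earlier $U_k$.

Write $U^z$ for the function $U_k$ that follows report $z$. Then
$$\sigma(s\to r)=\int_r^s\big[q(z)-q(r)+(U^z-U^r)'(z)\big]dz\ \ge\ \tfrac12\big(\min e'-O(a(y))\big)(s-r)^2 .$$
By (12), this is at least $k_0(s-r)^2$ for small $|y|$. For small $|y|$ we also have $\|U\|\le\varepsilon$, and all quantities lie in $Q$. ∎

**Lemma 9.** *For all $\theta$ and all $|y|\le Y$, we have $\bar\Gamma(y)\le C\,\Gamma(\theta,y)$.*

*Proof.* Let $|y|$ be small. By (15), $\Gamma(\cdot,y)\ge\bar\Gamma(y)/2$ on an interval whose length is bounded below independently of $y$. When $\theta_1$ lies in the middle half of this interval, $I_1\ge1/C$ for every $\theta$. Hence (9) gives $Z_1(\theta,y)\ge\bar\Gamma(y)/C$. Now apply Lemma 8 with $T=1$ and small fixed $\kappa,\varepsilon$.

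For $|y|$ bounded away from zero, use $\gamma\ge y^2/C$ and $\bar\Gamma\le C|y|$. ∎

### 4.3 The shadow price

Fix an optimal mechanism $M$, and let $y_t=c'(q_t)-\theta_t$. Write $\mathbb E_t$ and $\Pr_t$ for conditioning on $h_t$. A *continuation at date $t$* is a plan $N$ that depends measurably on $h_t$. Define
$$B_t(N)=y_t\,(U_t^N)'(\theta_t)-L_t^N(\theta_t),\qquad \nu_t=\operatorname*{ess\,sup}_N\frac{[B_t(N)-B_t(M)]^+}{\|U_t^N-U_t^M\|}.$$
Here $0/0=0$, and a positive number divided by $0$ is $\infty$. Continuations can be pasted together along events, so $\nu_t$ is the increasing limit of a sequence of these ratios.

Put
$$g_t=\bar\Gamma(y_t)+\nu_t,\qquad \Delta_t(N)=B_t(M)-B_t(N)+\nu_t\|U_t^N-U_t^M\|.$$
Since $d_t^2\le Cy_t^2\le Cg_t$, it suffices to prove that $\mathbb Eg_t$ decays exponentially.

The next lemma is the main tool. The device of creating slack by mixing with efficient allocations goes back to [8].

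**Lemma 10.** *We have $\mathbb Eg_0<\infty$. Suppose that $g_t<\infty$ almost surely, and that a continuation $N$ at date $t$ releases the buyer at date $t+T$ on an event $S$. Then*
$$\delta^T\,\mathbb E_t[g_{t+T}\mathbf 1_S]\le C\,\Delta_t(N),$$
*where $C$ is independent of $t$ and $T\ge1$.*

*Proof.* Put $u=t+T$. Let $A$ be any continuation at date $u$, and let $O$ be either $M$ or $N$. Let $b(h_u)\ge0$ be bounded and supported on $S$, with
$$b\,\|U_u^A-U_u^O\|\le k_0 .$$
If $O=N$, require also that $b\le1$.

For small $\alpha>0$, start from the mixture $(1-\alpha)M+\alpha N$ and make two changes.

1. After date $u$, add $\alpha b(A-O)$. The result is still a convex combination of plans. This adds $\varphi=\alpha b(U_u^A-U_u^O)$ to $U_u$.
2. Subtract $\varphi'(\theta_u)$ from $q_u$. The quantity stays in $Q$ by the choice of $k_0$.

The date-$u$ slack (5) changes by
$$-[\varphi(s)-\varphi(r)-\varphi'(r)(s-r)]\ge-\tfrac12\alpha k_0(s-r)^2 .$$
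On $S$, the slack contributed by $\alpha N$ covers this. No $w$ at a date $\le u$ is altered by the two changes. So we obtain a feasible continuation $M^\alpha$, whose $U_t$ is $(1-\alpha)U_t^M+\alpha U_t^N$.

Since $y_u=\partial_q\ell(\theta_u,q_u)$, we have $y_ud_u-\ell_u=\gamma(\theta_u,y_u)=:\gamma_u$. On $S$, the new date-$u$ loss is therefore
$$(1-\alpha)\ell_u-\alpha\gamma_u-y_u\varphi'(\theta_u)+O(\alpha^2).$$
Bounding all other losses by convexity gives
$$B_t(M^\alpha)-B_t(M)\ge\alpha\big[B_t(N)-B_t(M)\big]+\alpha\delta^T\mathbb E_t\big[\{\gamma_u+b(B_u(A)-B_u(O))\}\mathbf 1_S\big]-O(\alpha^2).$$
The left side is at most $\alpha\nu_t\|U_t^N-U_t^M\|$. Dividing by $\alpha$ and letting $\alpha\to0$ along a sequence, we obtain
$$\delta^T\mathbb E_t\big[\{\gamma_u+b(B_u(A)-B_u(O))\}\mathbf 1_S\big]\le\Delta_t(N). \tag{16}$$

We apply (16) twice. First take $O=N$, let $b$ be a small fixed constant on $S$, and let $A$ nearly attain $\Gamma^+(\theta_u,y_u)$. On $S$ we have $B_u(N)=0$. Together with Lemma 9, this bounds the term $\bar\Gamma(y_u)$ of $g_u$.

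Next take $O=M$ and
$$b=\frac{k_0\,\mathbf 1_S\,\mathbf 1\{B_u(A)>B_u(M)\}}{\|U_u^A-U_u^M\|+1/j}.$$
Let $j\to\infty$, and then let the ratio for $A$ increase to $\nu_u$. Monotone convergence bounds the term $\nu_u$.

For $g_0$, make the same perturbation with $u=0$ and $S$ the whole space. Take $N$ to be the efficient mechanism with $w_0\equiv-\min V$. Participation is preserved, and optimality of $M$ gives (16) with unconditional expectation, no discount factor, and right side $\text{profit}(M)-\text{profit}(N)<\infty$. ∎

Taking $N$ to be the efficient plan gives $\Delta_t(N)\le Cg_t$. By induction every $g_t$ is integrable, and
$$\mathbb E_tg_{t+T}\le C\delta^{-T}g_t. \tag{17}$$

### 4.4 Three ways to release the buyer

**Step 1: large prices fall.** We claim that
$$\mathbb E_tg_{t+T}\le C\rho^Tg_t+C\delta^{-T}. \tag{18}$$

Construct $N$ by releasing every type at date $t+T$, with $w^N_{t+T}=0$. At the intervening dates, allow only reports in finite grids of mesh $\xi=(\delta\rho)^T$. By Fubini's theorem, the grids can be shifted so that, for almost every $h_t$, constraint (5) and the bounds following (6) hold for $M$ at all grid histories.

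Work backward. Suppose that $\operatorname{osc}(w^N_{k+1}-w^M_{k+1})\le\eta_{k+1}$ after all grid histories. At date $k$, let each grid report give the same quantity as in $M$, followed by the continuation already constructed. By (6), we can set its payment so that every type's utility from this report differs from that in $M$ by at most $\delta\rho\eta_{k+1}/2$.

Let the buyer choose his best grid report. This defines a truthful plan. Utilities are Lipschitz, so restricting reports to the grid costs him at most $C\xi$. We may therefore take
$$\eta_k=\delta\rho\,\eta_{k+1}+C\xi,\qquad \eta_{t+T}=C.$$
It follows that $\|U_t^N-U_t^M\|\le C(\delta\rho)^T$. Since $B_t$ is bounded, $\Delta_t(N)\le C+C(\delta\rho)^T\nu_t$. Lemma 10 gives (18).

**Step 2: moderate prices can become small.** We claim that for all $R,r>0$ and $T\ge2$ there is $\pi>0$ such that
$$g_t\le R\quad\Longrightarrow\quad\Pr\nolimits_t(g_{t+T}\le r)\ge\pi. \tag{19}$$

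This is the continuous version of Section 3.1. Let $w=w^M_{t+1}(h_t,\cdot)$, take $0<\varepsilon\le1$, and put $S=\{w<\min w+\varepsilon\}$. Since $w$ is Lipschitz, $\Pr_t(S)\ge\varepsilon/C$.

Let $N$ sell the firm to the types in $S$, replacing $w$ by $\max(w,\min w+\varepsilon)$. The other types keep their contracts. This plan is feasible and releases the buyer on $S$. It does not increase the loss, and (6) gives
$$\|U_t^N-U_t^M\|\le C\varepsilon\Pr\nolimits_t(S).$$
By Lemma 10,
$$\mathbb E_t[g_{t+1}\mid S]\le C(1+g_t)\varepsilon .$$
By (17), $\mathbb E_t[g_{t+T}\mid S]\le C\delta^{-T}(1+R)\varepsilon$ when $g_t\le R$. Choose $\varepsilon$ so that this is at most $r/2$. Markov's inequality gives (19).

**Step 3: small prices keep falling.** Choose $\beta\in(0,1)$ with $\delta^{-\beta}\rho^{(1-\beta)/2}<1$. We claim that for every large $T$ there is $r_0>0$ such that
$$g_t\le r_0\quad\Longrightarrow\quad\mathbb E_tg_{t+T}^\beta\le\tfrac12g_t^\beta. \tag{20}$$

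Put $\kappa=\rho^{T/2}$ and $\varepsilon=\kappa\delta^T$. If $g_t$ is small, so are $|y_t|$ and $\nu_t$. Comparison with the efficient plan gives $L_t^M(\theta_t)\le C(|y_t|+\nu_t)$.

Applying (13) at prices $\pm z$, for any $z>0$, gives
$$\|U_t^M\|\le C\big(a(z)+a(-z)+L_t^M(\theta_t)/z\big).$$
By (12), $\|U_t^M\|\le\varepsilon$ once $g_t$ is small enough.

On the event $\{g_t\le r_0\}$, with $r_0$ small, let $N$ be the plan of Lemma 8 for $(\theta_t,y_t)$. Let $S=\{I_T\le\kappa\}$, with the impulse response counted from date $t$. By (11),
$$\Delta_t(N)\le3\kappa\delta^T\bar\Gamma(y_t)+2\varepsilon\nu_t\le3\kappa\delta^Tg_t .$$
Lemma 10 gives $\mathbb E_t[g_{t+T}\mathbf 1_S]\le C\rho^{T/2}g_t$. By (8), $\Pr_t(S^c)\le C\rho^{T/2}$. Hölder's inequality and (17) now give
$$\mathbb E_tg_{t+T}^\beta\le C\Big[\rho^{\beta T/2}+\big(\delta^{-\beta}\rho^{(1-\beta)/2}\big)^T\Big]g_t^\beta .$$
This proves (20).

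### 4.5 Conclusion

We combine the three steps by a Foster–Lyapunov argument (compare [11]). Fix $T\ge2$ so large that (20) holds and (18) reads
$$\mathbb E_tg_{t+T}\le g_t/2+D$$
for some constant $D\ge r_0$. Apply (19) with $R=4D$ and $r=2^{-1/\beta}r_0$. For a small $\eta>0$, define
$$\Psi(g)=\min\{(g/r_0)^\beta,1\}+\eta g .$$
If $\eta$ is small enough, (17)–(20) give
$$\mathbb E_t\Psi(g_{t+T})\le
\begin{cases}
\frac34(g_t/r_0)^\beta, & g_t\le r_0,\\[2pt]
1-\frac\pi4+\frac12\eta g_t, & r_0<g_t\le R,\\[2pt]
1+\frac34\eta g_t, & g_t>R.
\end{cases}$$
In all three cases the right side is at most $\zeta_0\Psi(g_t)$, for a common $\zeta_0<1$.

The variables $g_0,\dots,g_{T-1}$ are integrable, so $\mathbb E\Psi(g_t)\le C\zeta_0^{t/T}$. Since $d_t^2\le Cg_t\le C\Psi(g_t)/\eta$, the exponential bound follows. In particular $\sum_t\mathbb Ed_t^2<\infty$, so $d_t\to0$ almost surely. ∎
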